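\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\wt}{wt}
\newcommand{\id}{\mathrm{id}}

\title{Watanabe's conjecture holds for triple covers of apex-unicyclic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The independent sets of a cover of a graph can be counted according to how many vertices they use in each fiber. In 2011, Watanabe conjectured that over a bipartite graph each of these counts is largest for the trivial cover. We prove this for all triple covers of every bipartite graph that has a vertex whose deletion leaves at most one cycle in each component, and for series--parallel extensions of such graphs. We also prove it for a family of covers of arbitrary degree. As an application, a bipartite graph of cycle rank at most three never has more DP-colorings than proper colorings. The general conjecture remains open.
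\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given a finite graph $G$ and a positive integer $M$, an \emph{$M$-cover} of $G$ is specified by a permutation $\sigma_e$ of $[M]=\{1,\ldots,M\}$ for each oriented edge $e$, where reversing $e$ inverts $\sigma_e$. The cover has vertex set $V(G)\times[M]$, and $(x,s)$ is adjacent to $(y,\sigma_e(s))$ whenever $e=(x,y)$. We call the elements of $[M]$ \emph{sheets}, and we call $e$ \emph{twisted} if $\sigma_e\neq\id$. The \emph{trivial cover}, denoted by $\id$, has no twisted edges.

The \emph{profile} of a set of vertices of the cover is the vector ${\bf a}=(a_x)$, where $a_x$ is the number of its elements in the fiber $\{x\}\times[M]$. Let $I(G,\sigma,{\bf a})$ be the number of independent sets with profile ${\bf a}$.

\begin{conjecture}[Watanabe \cite{W11}]\label{conj}
If $G$ is bipartite, then for every cover $\sigma$ and every profile ${\bf a}$,
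\begin{equation}\label{eq:main}
I(G,\sigma,{\bf a})\leq I(G,\id,{\bf a}).
\end{equation}
\end{conjecture}

The conjecture comes from the study of the Bethe approximation. Ruozzi \cite{R} proved its numerical form, in which \eqref{eq:main} is multiplied by $\prod_x z_x^{a_x}$, with all $z_x\geq0$, and summed over ${\bf a}$. The coefficientwise form is more delicate. For ${\bf a}=(1,\ldots,1)$, the left side counts the DP-colorings of Dvo\v{r}\'ak--Postle \cite{DP} and the right side is the chromatic polynomial $\chi_G(M)$. So this one coefficient already asserts that the dual DP color function \cite{Mu} of a bipartite graph is its chromatic polynomial.

For $M=2$, the inequality follows by exchanging the two sheets on connected pieces of an independent set. That argument breaks down when an edge carries a $3$-cycle, since a $3$-cycle commutes with no transposition of its three sheets. In this note, we get past this obstacle by using two non-commuting exchanges together. We do not settle Conjecture~\ref{conj}, but we prove the following cases.

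\begin{theorem}\label{thm:main}
Let $\sigma$ be an $M$-cover of a bipartite graph $G$. Let $w$ be a vertex such that each component of $G-w$ contains at most one twisted edge. Then \eqref{eq:main} holds
\begin{itemize}
\item[(a)] for every profile, if the permutations on the edges at $w$ together move at most three sheets;
\item[(b)] for every profile with $a_w\in\{1,M-1\}$, if $w$ has degree at most three.
\end{itemize}
\end{theorem}

The twisted edges of $G-w$ may carry arbitrary permutations, and the condition in (a) is automatic when $M=3$.

A \emph{core} of a connected graph is a graph obtained by applying the following operations for as long as possible: delete a vertex of degree one, suppress a vertex of degree two with distinct neighbors, or delete one of two parallel edges.

\begin{corollary}\label{cor:three}
Let $G$ be a connected bipartite graph. Suppose that $G$, or a core of $G$, has a vertex whose deletion leaves at most one cycle in each component. Then Conjecture~\ref{conj} holds for all triple covers of $G$.
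\end{corollary}

\begin{corollary}\label{cor:DP}
Let $G$ be a connected bipartite graph with $|E(G)|\leq|V(G)|+2$. Then Conjecture~\ref{conj} holds for all triple covers of $G$. Moreover, for every $M$, every $M$-cover of $G$ has at most $\chi_G(M)$ DP-colorings.
\end{corollary}

\begin{example}
Corollary~\ref{cor:three} applies to every bipartite subdivision of a wheel. Corollary~\ref{cor:DP} applies to the graph obtained by subdividing each edge of $K_4$ once. This graph is neither series--parallel nor chordal bipartite.
\end{example}

In Section~\ref{sec:switch}, we set up the switching argument. In Section~\ref{sec:edge}, we use it to simplify the permutation on a single edge, one sheet at a time. In Section~\ref{sec:three}, we treat the last three sheets. Section~\ref{sec:proof} completes the proofs.

\subsection{Related work}
The closest earlier work is Watanabe's recent paper \cite{W26}, which records the general conjecture as open. It proves \eqref{eq:main} for a class of base graphs by composing two elimination methods: a serial one, which keeps nondecreasing overlap kernels between two fibers, and a compression of nested columns. Overlap kernels and the series--parallel reduction in Section~\ref{sec:proof} belong to that circle of ideas, and we do not claim them as new. To our knowledge, Theorem~\ref{thm:main} and its corollaries were not known.

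The bonds in Section~\ref{sec:switch} are those of Fortuin--Kasteleyn and Edwards--Sokal \cite{ES}, applied to two colors at a time as in \cite{WSK}. Switching one pair of colors was used to prove correlation inequalities for colorings of bipartite graphs in \cite{FS,CL}. The ingredient we add is the second part of Lemma~\ref{lem:shift}: a connection made with one pair of sheets survives a switch of an overlapping pair.

\section{Switching two sheets}\label{sec:switch}

An \emph{overlap model} is a finite loopless multigraph with a \emph{rank} $r_x\in\{0,\ldots,M\}$ at each vertex and a nondecreasing \emph{kernel} $\varphi_e\colon\mathbb Z\to\mathbb R_{\geq0}$ on each edge. A \emph{state} $A$ assigns to each vertex $x$ a set $A_x\subseteq[M]$ of size $r_x$. For a cover $\sigma$, put
\[
Z(\sigma)=\sum_A\ \prod_{e=(x,y)}\varphi_e\bigl(|\sigma_e(A_x)\cap A_y|\bigr),
\]
where each edge is taken in one orientation.

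The number $I(G,\sigma,{\bf a})$ has this form. On one side of the bipartition, let $A_x$ be the set of sheets used by the independent set. On the other side, let $A_y$ be the set of unused sheets. Independence then says that $\sigma_e(A_x)\subseteq A_y$, which corresponds to the kernel ${\bf 1}[t\geq r_x]$.

Replacing every set by its complement changes each overlap by a constant depending only on the ranks. It therefore turns an overlap model into another one. We call this \emph{complementation}.

Until Section~\ref{sec:proof}, all edges are untwisted and $\wt(A)=\prod_{e=xy}\varphi_e(|A_x\cap A_y|)$. A \emph{boundary condition} $B$ prescribes $A_x=B_x$ on a set $X$ of \emph{pinned} vertices. Let $W(B)$ be the total weight of the states that satisfy it.

Fix an ordered pair $(i,j)$ of distinct sheets. Call a set \emph{positive} if it contains $i$ but not $j$, \emph{negative} if it contains $j$ but not $i$, and \emph{inactive} otherwise. We use the same words for the vertex carrying the set.

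A \emph{decorated state} for $(i,j)$ is a state in which each edge is declared open or closed, with weights as follows. Let $t$ be the overlap on $e$.
\begin{itemize}
\item If the ends of $e$ are both positive or both negative, then $e$ is either open, with weight $\varphi_e(t)-\varphi_e(t-1)$, or closed, with weight $\varphi_e(t-1)$.
\item Every other edge is closed, with weight $\varphi_e(t)$.
\end{itemize}
The weight of a decorated state is the product of these factors, so the decorations of $A$ have total weight $\wt(A)$.

A \emph{cluster} is a component of the graph of active vertices and open edges. All of its vertices have the same sign. To \emph{switch} a cluster is to apply the transposition $(i\,j)$ to each of its sets, keeping the same edges open. Switching preserves weight. Indeed, the overlap does not change on an open edge or on an edge with an inactive end. A closed edge with two active ends has weight $\varphi_e(|(A_x\cap A_y)\setminus\{i,j\}|)$ whatever the signs are.

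A \emph{connection event} is an intersection of events of the form ``the vertex $x$ is joined to the set $Y$ by an open path of positive vertices''. Let $W_{ij}(B;E)$ be the total weight of the decorated states for $(i,j)$ that satisfy $B$ and lie in $E$.

Let $\kappa_{kl}$ be the operation on sets that replaces $l$ by $k$ if the set contains $l$ but not $k$, and does nothing otherwise. It acts on a boundary condition one set at a time.

\begin{lemma}\label{lem:shift}
For distinct sheets $k,l$, we have $W(B)\leq W(\kappa_{kl}B)$. If $E$ is a connection event for $(i,j)$, and $k=i$ or $l=j$, then also
\[
W_{ij}(B;E)\leq W_{ij}(\kappa_{kl}B;E).
\]
\end{lemma}

\begin{proof}
Decorate for the pair $(k,l)$, and let $X^-$ be the set of pinned vertices that are negative in $B$. Switch every cluster that meets $X^-$. These clusters are negative, so they contain no other pinned vertex, and the result satisfies $\kappa_{kl}B$. This map preserves weight, and repeating the switch undoes it. This proves the first claim.

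For the second claim, write $W_{ij}(B;E)=\sum_A\wt(A)h(A)$, summing over states that satisfy $B$. Here $h(A)$ is the probability of $E$ when each edge whose ends have the same sign for $(i,j)$ is opened independently with probability $1-\varphi_e(t-1)/\varphi_e(t)$. We take this probability to be $0$ if $\varphi_e(t)=0$.

The map above changes only sets that contain $l$ and omit $k$. Since $k=i$ or $l=j$, none of these is positive for $(i,j)$. Thus every vertex that was positive for $(i,j)$ keeps its set, and every edge between two such vertices keeps its probability. Hence the map does not decrease $h$.
\end{proof}

\section{Simplifying one twisted edge}\label{sec:edge}

Fix two distinct unpinned vertices $u,v$ of the same rank. Let $N_B(P,Q)$ be the total weight of the states that satisfy $B$ and have $A_u=P$ and $A_v=Q$. For a permutation $\tau$ of $[M]$, put
\[
F_B(\tau)=\sum_P N_B(P,\tau P).
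\]
This is the partition function obtained by gluing $u$ to $v$ with the twist $\tau$. We begin with transpositions, keeping an extra term for later use.

\begin{lemma}\label{lem:two}
Fix a pair $(i,j)$ and let $B'=\kappa_{ij}B$. Let $P$ be a positive set and $P'=(i\,j)P$. Decorate for $(i,j)$, and let $R$ be the weight of the decorated states that satisfy $B'$, have $A_u=A_v=P$, and in which the clusters of $u$ and of $v$ both contain a pinned vertex that is positive in $B$. Then both
\[
N_B(P,P)+N_B(P',P')\qquad\text{and}\qquad N_B(P,P')+N_B(P',P)+R
\]
are at most $N_{B'}(P,P)+N_{B'}(P',P')$.
\end{lemma}

\begin{proof}
Group all decorated states, with no boundary condition, into classes under switching. The members of a class have equal weight and correspond to the choices of a sign for each cluster. Fix a class that contributes to one of the quantities above, and let $f$ be the number of its clusters that miss $X$. Exactly $2^f$ members satisfy $B'$, and either $0$ or $2^f$ satisfy $B$.

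Suppose that $u$ and $v$ lie in different clusters, at least one of which misses $X$. Prescribing their relative sign halves both counts, and the class contributes nothing to $R$. So both inequalities hold for this class.

Otherwise, $u$ and $v$ have the same sign in all $2^f$ members that satisfy $B'$. This gives the first inequality. It also gives the second unless the class contributes to $R$. In that case, $B$ forces $u$ and $v$ to be positive, so the class contributes nothing to $N_B(P,P')+N_B(P',P)$.
\end{proof}

Summing over $P$, and using Lemma~\ref{lem:shift} for the inactive sets, we obtain
\begin{equation}\label{eq:transposition}
F_B(\tau)\leq F_{\kappa_{ij}B}(\id)\qquad\text{for }\tau\in\{\id,(i\,j)\}.
\end{equation}

The next inequality involves two overlapping pairs of sheets.

\begin{lemma}\label{lem:mixed}
Let $m$ be a sheet that lies in no pinned set, and let $i,j\neq m$ be sheets, possibly equal. Suppose that $i\in P$, $j\in Q$ and $m\notin P\cup Q$. Put $P'=(i\,m)P$ and $Q'=(j\,m)Q$. Then
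\[
N_B(P,Q')+N_B(P',Q)\leq N_B(P,Q)+N_B(P',Q').
\]
\end{lemma}

\begin{proof}
Decorate for $(j,m)$. Let $E$ be the event that $v$ is joined to $X$ by an open positive path, and write $N_B(\cdot,\cdot\,;E)$ for the part of $N_B$ that lies in $E$.

If $(A_u,A_v)=(P,Q')$, then the cluster of $v$ is negative, so it misses $X\cup\{u\}$. Switching it shows that
\[
N_B(P,Q')\leq N_B(P,Q)-N_B(P,Q;E).
\]
If $(A_u,A_v)=(P',Q)$ and $E$ fails, then the cluster of $v$ is positive and misses $X$. It also misses $u$, since $m\in P'$. Switching it shows that
\[
N_B(P',Q)-N_B(P',Q;E)\leq N_B(P',Q').
\]
Finally, $\kappa_{im}$ fixes $B$ and $Q$ and sends $P'$ to $P$. Lemma~\ref{lem:shift}, with $X\cup\{u,v\}$ pinned, gives $N_B(P',Q;E)\leq N_B(P,Q;E)$. Add the three inequalities.
\end{proof}

Call a sheet \emph{neutral} if it lies in all of the pinned sets or in none of them.

\begin{proposition}\label{prop:detach}
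For every permutation $\tau$, there is a permutation $\tau'$ that fixes all neutral sheets and satisfies $F_B(\tau)\leq F_B(\tau')$.
\end{proposition}

\begin{proof}
Suppose that $\tau$ moves a neutral sheet $m$. By complementation, we may assume that $m$ lies in no pinned set. Put $i=\tau^{-1}(m)$, $j=\tau(m)$ and $\tau'=\tau\circ(i\,m)$. Then $\tau'$ fixes $m$ and every fixed point of $\tau$.

If $P$ contains both or neither of $i$ and $m$, then $\tau P=\tau'P$. The other sets come in pairs $P$ and $P'=(i\,m)P$, with $i\in P$. For such a pair, put $Q=\tau P'$ and $Q'=\tau P$. Then $j\in Q$, $m\notin Q$ and $Q'=(j\,m)Q$. The pair contributes $N_B(P,Q')+N_B(P',Q)$ to $F_B(\tau)$, and $N_B(P,Q)+N_B(P',Q')$ to $F_B(\tau')$. By Lemma~\ref{lem:mixed}, $F_B(\tau)\leq F_B(\tau')$. Repeat until no neutral sheet is moved.
\end{proof}

\section{The last three sheets}\label{sec:three}

When no sheet is neutral, we must untwist the edge and align the pinned sets at the same time.

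\begin{proposition}\label{prop:three}
Let $M\leq3$, and suppose that all pinned sets in $B$ have the same size. Let $C$ be a boundary condition that pins every vertex of $X$ to one common set of that size. Then $F_B(\tau)\leq F_C(\id)$ for every $\tau$.
\end{proposition}

\begin{proof}
By symmetry, $F_C(\id)$ does not depend on the common set. If the pinned sets have size $0$ or $M$, apply Proposition~\ref{prop:detach}. If $M=2$, apply \eqref{eq:transposition}. After complementation, we may therefore assume that $M=3$ and that the pinned sets are singletons.

Let $X_c$ be the set of vertices pinned to $\{c\}$. Put $B'=\kappa_{13}B$ and $C=\kappa_{12}B'$, so that $C$ pins all of $X$ to $\{1\}$.

If $\tau$ is not a $3$-cycle, we name the sheets so that $\tau\in\{\id,(1\,3)\}$ and apply \eqref{eq:transposition} twice. The same works if $r_u\in\{0,3\}$, since then $F_B(\tau)=F_B(\id)$. So assume that $r_u\in\{1,2\}$ and that $\tau$ is the cycle $1\mapsto2\mapsto3\mapsto1$.

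Label a set of size one by its element and a set of size two by its missing element. We write $u=c$ if $A_u$ has label $c$, and similarly for $v$. Write $N,N',N''$ for $N_B,N_{B'},N_C$ as functions of labels. We must prove that
\[
N(1,2)+N(2,3)+N(3,1)\leq N''(1,1)+N''(2,2)+N''(3,3).
\]

Let $\nu$ denote total weight on the decorated states for $(1,3)$ that satisfy $B'$. Let $U$ be the event that $u$ is joined to $X_3$ by an open positive path, and $V$ the event that $v$ is so joined to $X_1$. We claim that
\begin{equation}\label{eq:first}
N(1,2)+N(2,3)+N(3,1)\leq N'(1,2)+N'(2,1)+N'(3,3)+\nu(U\cap V).
\end{equation}

Under $B'$, assign types to active vertices as follows:
\begin{itemize}
\item type $\alpha$, if the cluster meets $X_1$ but not $X_3$;
\item type $\beta$, if the cluster meets $X_3$ but not $X_1$;
\item type $+$ or $-$, according to the sign, if the cluster meets neither.
\end{itemize}
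Switching the clusters that meet $X_3$ is a weight-preserving injection from decorated states that satisfy $B$ to those that satisfy $B'$. It sends a positive vertex to one of type $\alpha$ or $+$, and a negative vertex to one of type $\beta$ or $-$. A cluster of type $+$ or $-$ can be switched without violating $B'$.

\smallskip
\emph{Case $r_u=1$.} The labels $1,2,3$ are positive, inactive and negative, respectively. The injection gives
\begin{align*}
N(1,2)&\leq N'(1,2)-\nu(U,\ v=2),\\
N(2,3)&\leq N'(2,1)-\nu(V,\ u=2),\\
N(3,1)&\leq \nu(U\cap V)+\nu(U,\ v=3)+\nu(V,\ u=3)+N'(3,3).
\end{align*}
In the first line, $u$ has type $\alpha$ or $+$, so $U$ fails. In the second, we also switch the cluster of $v$ if it has type $-$. Then $v$ has type $\beta$ or $+$, so $V$ fails. In the third, the four terms bound the type pairs $(\beta,\alpha)$, $(\beta,+)$, $(-,\alpha)$ and $(-,+)$, after switching the cluster of $v$ when it has type $+$.

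The operation $\kappa_{23}$ fixes $B'$ and changes label $3$ to label $2$. By Lemma~\ref{lem:shift}, with $v$ or $u$ also pinned,
\[
\nu(U,\ v=3)\leq\nu(U,\ v=2),\qquad \nu(V,\ u=3)\leq\nu(V,\ u=2).
\]
Adding proves \eqref{eq:first}.

\smallskip
\emph{Case $r_u=2$.} Now the labels $1,2,3$ are negative, inactive and positive, respectively. The injection gives
\begin{align*}
N(1,2)&\leq N'(1,2)+\nu(U,\ v=2),\\
N(2,3)&\leq N'(2,1)+\nu(V,\ u=2),\\
N(3,1)&\leq N'(3,3)-\nu(U,\ v=3)-\nu(V,\ u=3)+\nu(U\cap V).
\end{align*}
In the first line, $u$ has type $-$ or $\beta$. In the second, $v$ has type $+$ or $\alpha$, and we switch its cluster in the former case. In the third, we switch the cluster of $v$ if it has type $-$. Then $u=v=3$ and both $U$ and $V$ fail, and we use inclusion--exclusion.

This time $\kappa_{23}$ changes label $2$ to label $3$, so Lemma~\ref{lem:shift} gives
\[
\nu(U,\ v=2)\leq\nu(U,\ v=3),\qquad \nu(V,\ u=2)\leq\nu(V,\ u=3).
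\]
Adding again proves \eqref{eq:first}.

\smallskip
It remains to absorb the last term of \eqref{eq:first}. Apply Lemma~\ref{lem:shift} with $\kappa_{12}$, and then exchange sheets $2$ and $3$ everywhere, which fixes $C$. We get
\[
\nu(U\cap V)\leq W_{13}(C;U\cap V)=W_{12}(C;U\cap V),
\]
where on the right the events $U$ and $V$ are read for the pair $(1,2)$. For this pair, the positive pinned vertices of $B'$ are those in $X_1\cup X_3$, and the active labels are $1$ and $2$. Hence the right side is at most the quantity $R$ of Lemma~\ref{lem:two}, applied to $B'$ and the pair $(1,2)$. That lemma gives
\[
N'(1,2)+N'(2,1)+\nu(U\cap V)\leq N''(1,1)+N''(2,2).
\]
Finally, $N'(3,3)\leq N''(3,3)$ by Lemma~\ref{lem:shift}. Together with \eqref{eq:first}, this proves the proposition.
\end{proof}

\begin{corollary}\label{cor:pinned}
Proposition~\ref{prop:three} holds for every $M$, provided that at most three sheets are not neutral.
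\end{corollary}

\begin{proof}
Let $M>3$, and choose a set $S$ of three sheets outside which all sheets are neutral. By Proposition~\ref{prop:detach}, we may assume that $\tau$ fixes every sheet outside $S$. The pinned sets agree outside $S$, and we may choose $C$ to agree with them there.

Split both $F_B(\tau)$ and $F_C(\id)$ according to the sets $A_x\setminus S$ for all vertices $x$. In both sums, $A_u\setminus S=A_v\setminus S$. Each part is a sum for an overlap model on the sheets $S$, with shifted ranks and kernels. In that model $u$ and $v$ have equal ranks and the pinned sets have equal sizes. Apply Proposition~\ref{prop:three} to each part.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove that $Z(\sigma)\leq Z(\id)$ in any overlap model under the same hypotheses, reading $r_w\in\{1,M-1\}$ in (b).

Fix $A_w=D$. The remaining sum is a product over the components $K$ of $G-w$. For each edge $e=(w,y)$ with $y\in K$, replace the end $w$ by a new vertex pinned to $\sigma_e(D)$, and untwist $e$. If $K$ has a twisted edge $(u,y)$, carrying $\tau$, replace it by an untwisted edge $(v,y)$, where $v$ is a new vertex of rank $r_u$. If $K$ has no twisted edge, take any $u\in K$, a new isolated vertex $v$ of rank $r_u$, and $\tau=\id$.

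The factor of $K$ is now $F_B(\tau)$. The corresponding factor for the trivial cover is $F_C(\id)$, where $C$ pins every new end to $D$.

In case (a), every sheet fixed by all permutations at $w$ is neutral. In case (b), there are at most three pinned sets, and they are all singletons or all complements of singletons. In both cases at most three sheets are not neutral. Corollary~\ref{cor:pinned} gives $F_B(\tau)\leq F_C(\id)$. Multiply over $K$ and sum over $D$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:three} and~\ref{cor:DP}]
Fix $M$ and the ranks. Call a multigraph \emph{good} if $Z(\sigma)\leq Z(\id)$ for all kernels and all covers. We first check that a multigraph is good whenever one of the three operations defining a core turns it into a good multigraph.

Summing over the set at a vertex of degree one gives a constant that does not depend on $\sigma$.

Next, let $z$ have degree two, with edges $e=(x,z)$ and $f=(z,y)$, where $x\neq y$. By symmetry, the sum over $A_z$ equals $\psi(|\sigma_f\sigma_e(A_x)\cap A_y|)$ for a function $\psi$ that does not depend on $\sigma$. If two sets $P,Q$ are not nested, choose $k\in P\setminus Q$ and $l\in Q\setminus P$. Then $\kappa_{kl}$ fixes $P$ and increases $|P\cap Q|$ by one. By Lemma~\ref{lem:shift}, $\psi$ is nondecreasing on the possible overlaps, so it extends to a kernel.

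Finally, consider two parallel edges. On $\{0,\ldots,M\}$, every kernel is a nonnegative combination of the functions ${\bf 1}[t\geq p]$. By linearity, we may assume that the two kernels are ${\bf 1}[t\geq p]$ and ${\bf 1}[t\geq q]$ with $p\geq q$. Deleting the second edge leaves $Z(\id)$ unchanged and does not decrease $Z(\sigma)$.

Now suppose that deleting a vertex $w$ leaves at most one cycle in each component. Relabeling the fibers does not change $Z(\sigma)$, and it lets us untwist a spanning tree of each component. At most one twisted edge then remains in each. For $M=3$, case (a) of the preceding proof shows that the graph is good. This proves Corollary~\ref{cor:three}.

For Corollary~\ref{cor:DP}, note that the three operations do not increase $|E|-|V|$. A core is either a single vertex, which is good, or a simple graph of minimum degree at least three. In the second case $3|V|/2\leq|E|\leq|V|+2$, so the core is $K_4$. Any vertex $w$ of $K_4$ has degree three, and deleting it leaves a triangle. Case (a) applies when $M=3$. For the profile $(1,\ldots,1)$, every rank is $1$ or $M-1$, so case (b) applies for every $M$.
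\end{proof}

\section{Where the argument stops}

The step in Proposition~\ref{prop:detach} cannot be applied to several edges at once.

\begin{example}
Take $M=3$ and an oriented triangle with all ranks equal to $1$ and all kernels equal to ${\bf 1}[t\geq1]$. If all three edges carry the same permutation $\tau$, then $Z$ is the number of fixed points of $\tau^3$. Replacing a $3$-cycle by a transposition lowers $Z$ from $3$ to $1$, although $Z(\id)=3$.
\end{example}

\begin{remark}
We do not know whether Corollary~\ref{cor:pinned} holds without the bound on the number of non-neutral sheets. If it does, then Corollary~\ref{cor:three} holds in every degree. If it fails for a model of independent sets, then so does Conjecture~\ref{conj}: join the pinned vertices into one vertex $w$ using twisted edges, and glue many copies of the resulting graph at $w$.
\end{remark}

\begin{thebibliography}{WSK89}

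\bibitem[CL17]{CL} P. Csikv\'ari and Z. Lin, \emph{Sidorenko's conjecture, colorings and independent sets}, Electron. J. Combin. \textbf{24} (2017), Paper 1.2.

\bibitem[DP18]{DP} Z. Dvo\v{r}\'ak and L. Postle, \emph{Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8}, J. Combin. Theory Ser. B \textbf{129} (2018), 38--54.

\bibitem[ES88]{ES} R. G. Edwards and A. D. Sokal, \emph{Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm}, Phys. Rev. D \textbf{38} (1988), 2009--2012.

\bibitem[FS99]{FS} S. J. Ferreira and A. D. Sokal, \emph{Antiferromagnetic Potts models on the square lattice: a high-precision Monte Carlo study}, J. Stat. Phys. \textbf{96} (1999), 461--530.

\bibitem[Mud22]{Mu} J. A. Mudrock, \emph{A deletion--contraction relation for the DP color function}, Graphs Combin. \textbf{38} (2022).

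\bibitem[Ruo12]{R} N. Ruozzi, \emph{The Bethe partition function of log-supermodular graphical models}, Advances in Neural Information Processing Systems \textbf{25} (2012).

\bibitem[WSK89]{WSK} J.-S. Wang, R. H. Swendsen, and R. Koteck\'y, \emph{Antiferromagnetic Potts models}, Phys. Rev. Lett. \textbf{63} (1989), 109--112.

\bibitem[Wat11]{W11} Y. Watanabe, \emph{A conjecture on independent sets and graph covers}, arXiv:1109.2445 (2011).

\bibitem[Wat26]{W26} Y. Watanabe, \emph{Coefficientwise extremality and rigidity for independent sets in bipartite graph covers}, arXiv:2610.14892 (2026).

\end{thebibliography}

\end{document}
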